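\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}

\title{Mixed strategies and replica symmetry breaking\\ in the minority game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\noindent
{\small \textbf{Abstract -}
We study the ground states of the minority game with market impact $\eta$, for any ratio $\alpha$ of information patterns to players. The one-step replica symmetry breaking (RSB) solution of De Martino and Marsili predicts two phases with $\eta<1$ in which agents play pure strategies, one of them with zero energy. We prove that neither exists. For every $\alpha$ the ground state becomes pure exactly at $\eta=1$. The fraction of agents who mix their strategies is of order $(1-\eta)^2$, and the energy per agent lies below that of the best Nash equilibrium by an amount of order $(1-\eta)^3$. We also prove that at $\eta=1$ the distances between nearly optimal pure states occur on every small scale. The proofs use no replicas.}

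\section{Introduction}

In the minority game \cite{cz}, $N$ traders repeatedly decide whether to buy or to sell, and the smaller of the two groups is rewarded. Before each round they all observe one of $P$ public signals. Every trader owns two randomly drawn rules, or strategies, for turning signals into actions, and learns from experience which one to trust. The collective behaviour depends on $\alpha=P/N$ and on a parameter $\eta$, which measures how far traders correct for their own impact on the market.

Challet, Marsili and Zecchina \cite{cmz,mcz} related the stationary states to the minima of a disordered hamiltonian $H_\eta$. At $\eta=1$ these minima are Nash equilibria (NE). De Martino and Marsili \cite{dm} then computed the ground state with one step of replica symmetry breaking (1RSB). They found three regimes in the broken phase: pure strategies and zero energy for $\alpha<\alpha_0\simeq0.09$; pure strategies and an energy independent of $\eta$ for $\alpha_0<\alpha<\alpha_1(\eta)$; and mixed strategies between $\alpha_1(\eta)$ and the de~Almeida-Thouless (AT) line. They expected the exact solution to need infinitely many steps. The position of the AT line was later corrected by Heimel and De Martino \cite{hdm}.

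Rigorous work on related models has advanced a great deal since then. Replica-symmetric formulas for non-convex Gaussian regression have been proved under an AT-type stability condition \cite{vil}, which leaves out the broken phase. Variational formulas at all temperatures are now known for Ising perceptrons and for orthogonally invariant spin glasses \cite{oai,cm}. To our knowledge they have not been used to decide which of the above regimes survive. For the Sherrington-Kirkpatrick (SK) model, analysis of the Parisi formula gives infinitely many steps of RSB at zero temperature \cite{acz}, and a full interval of overlaps in zero field \cite{frsb}. Those results concern independent couplings, whereas the couplings of the minority game form a Wishart matrix.

In this paper we locate the boundary between pure and mixed ground states for every $\alpha$, and we find its critical exponents. If $E_\eta$ is the ground-state energy per agent and $\tau$ is the fraction of agents who mix, we prove that for $0<\eta<1$ and $N\to\infty$
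\begin{equation}
\tau\asymp(1-\eta)^2,\qquad E_1-E_\eta\asymp(1-\eta)^3 ,
\end{equation}
up to factors depending only on $\alpha$. We first exclude the zero-energy phase and bound $\tau$ from above. We then turn to the lower bounds, which are the main difficulty. They follow from the fact that, with Gaussian strategies, a fraction of order $\varepsilon^2$ of the agents in the best NE are within $\varepsilon$ of indifference. The same argument gives low-energy excitations on all small scales. Finally we transfer the conclusions about energies to the usual binary strategies. The complete statement is in Section~\ref{s:phase}.

The $\varepsilon^2$ law is the analogue of the linear pseudogap predicted for the SK model in Refs \cite{tap,pp}. The physical picture behind our proof, in which stability bounds the number of soft spins and the bound is saturated, comes from that literature (see \cite{mw} for a review). We deal only with the statics of $H_\eta$, and make no claim about which minimum the learning dynamics reaches.

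\section{The model}

\subsection{Basic definitions}

The game is specified by:
\begin{itemize}
\item agents $i=1,\ldots,N$ and signals $\mu=1,\ldots,P$, with $P/N\to\alpha\in(0,\infty)$;
\item two strategies $s=\pm1$ for each agent;
\item the action $a^\mu_{i,s}$ that strategy $s$ of agent $i$ prescribes on signal $\mu$.
\end{itemize}
In the usual, \emph{binary}, game the $a^\mu_{i,s}$ are independent uniform signs. We also use the \emph{Gaussian} game, where they are independent standard normal variables.

Let $a_{i,s}\in\mathbb R^P$ have components $a^\mu_{i,s}/\sqrt P$, so that scalar products are averages over signals. Put
\begin{equation}
\xi_i=\frac{a_{i,+}-a_{i,-}}2,\qquad \Omega=\sum_i\frac{a_{i,+}+a_{i,-}}2,\qquad A(\phi)=\Omega+\sum_i\phi_i\xi_i .
\end{equation}
Here $\phi_i\in[-1,1]$ is the mean of the choice $s_i$ of agent $i$. The agent is \emph{mixed} if $|\phi_i|<1$. We write $\tau(\phi)$ for the fraction of mixed agents and $Q(\phi)=|\phi|^2/N$ for the self-overlap, so that $1-Q\le\tau$. In a pure state $s\in\{\pm1\}^N$ the payoff of agent $i$ is $-a_{i,s_i}\cdot A(s)$.

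The letters $c$ and $C$ denote positive constants that depend only on $\alpha$ and may change from line to line. ``With high probability'' (whp) means with probability tending to one as $N\to\infty$, all other parameters being fixed. Standard estimates for sub-Gaussian matrices \cite{ver} show that in both games, whp,
\begin{equation}\label{std}
\max_i\big||\xi_i|^2-\tfrac12\big|=o(1),\qquad \|(\xi_1,\ldots,\xi_N)\|\le C,\qquad |\Omega|\le C\sqrt N ,
\end{equation}
where $\|\cdot\|$ is the operator norm.

\subsection{Dynamics and ground states}

Agents score their strategies against the total bid, after discounting a fraction $\eta$ of their own impact. The function associated with this dynamics in Refs \cite{cmz,mcz} is
\begin{equation}\label{ham}
H_\eta(\phi)=|A(\phi)|^2+\eta\sum_i|\xi_i|^2(1-\phi_i^2).
\end{equation}
A ground state is a minimizer of $H_\eta$ on $[-1,1]^N$, and $E_\eta=\min H_\eta/N$. Three facts are immediate:
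\begin{enumerate}
\item $H_\eta=(1-\eta)H_0+\eta H_1$, where $H_0\ge0$ is the predictability of the market and $H_1$ is the mean total loss, often written $\sigma^2$.
\item $H_1$ is affine in each $\phi_i$, so it is minimized by a pure state $s^*$. In the binary game, a switch by one agent changes $H_1$ by $-2$ times the change in that agent's payoff. Hence $s^*$ is the NE of least total loss.
\item For $\eta\ge1$ the state $s^*$ remains a ground state, and $E_\eta=E_1$.
\end{enumerate}
The question is whether the last property extends to some $\eta<1$, as the 1RSB solution predicts.

\section{Direct approach}

\subsection{Positivity of the energy}

The zero-energy phase is excluded by a first-moment bound of the kind familiar from number partitioning \cite{kklo}. For a fixed pure state, $H_1(s)/N=P^{-1}\sum_\mu X_\mu^2$, where the $X_\mu$ are independent, identically distributed and asymptotically standard normal. Thus $\mathbb E e^{-tX_\mu^2}\to(1+2t)^{-1/2}$. For $0<y<1$, Markov's inequality with $1+2t=1/y$ gives
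\[
\Prob\{E_1\le y\}\le 2^N\big(ye^{1-y}+o(1)\big)^{P/2}.
\]
This tends to zero for $y=e^{-1}4^{-1/\alpha}$. Since $H_\eta\ge\eta H_1$ for $0\le\eta\le1$, whp
\begin{equation}\label{pos}
E_\eta\ge\eta\,e^{-1}4^{-1/\alpha}\qquad(0\le\eta\le1).
\end{equation}

\subsection{The number of mixed agents}

Fix $0<\eta\le1$. For a set $T$ of agents let $X_T=\sqrt2\,(\xi_i)_{i\in T}$, with singular values $\lambda_j$. If all agents of $T$ are mixed at a local minimum of $H_\eta$, then the Hessian block $X_T^{\top}X_T-\eta\,\mathrm{diag}(2|\xi_i|^2)$ is positive semidefinite. Hence $\min_j\lambda_j^2\ge\eta-o(1)$.

We show that this fails for all large sets at once.\footnote{The concentration argument is that of Ref.~\cite{gz}. Its speed $N^2$ is used in a similar way for the Hessians of spherical spin glasses in Ref.~\cite{subag}.} Take $\alpha(1-\sqrt\eta)^2<\tau_0<\min(\alpha,1)$; if there is no such $\tau_0$, Eq.~\eqref{tau} below is trivial. Choose $y$ with $1-\sqrt{\tau_0/\alpha}<y<\sqrt\eta$. For a fixed $T$ of size $\lceil\tau_0N\rceil$ consider
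\[
f=\sum_j(y-\lambda_j)_+=\sum_j\max(y,\lambda_j)-\sum_j\lambda_j .
\]
By the Marchenko-Pastur law \cite{mp}, the limiting distribution of the $\lambda_j$ has lower edge $1-\sqrt{\tau_0/\alpha}$. So $f/N$ tends in probability to a positive constant.

Each sum on the right is a convex $1$-Lipschitz function of the independent entries of $\sqrt P X_T$. It therefore deviates from its median by more than $t$ with probability at most $4e^{-ct^2}$. This is Talagrand's inequality \cite{tal} in the binary game and Gaussian concentration in the other. It follows that $\Prob\{f=0\}$ is exponentially small in $N^2$. There are at most $2^N$ sets $T$, so whp all of them have $\min_j\lambda_j<y$. We conclude that for fixed $\delta>0$, whp \emph{every local minimum} of $H_\eta$ satisfies
\begin{equation}\label{tau}
\tau\le\alpha(1-\sqrt\eta)^2+\delta .
\end{equation}

For $\eta'>\eta$, evaluating $H_{\eta'}$ at a ground state of $H_\eta$ gives $E_{\eta'}-E_\eta\le(\eta'-\eta)(\tau/2+o(1))$. Summing over a fine partition of $[\eta,1]$, we find that whp
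\begin{equation}\label{Eup}
E_1-E_\eta\le\frac\alpha2\int_\eta^1(1-\sqrt v)^2dv+\delta=\frac{\alpha}{12}(1-\sqrt\eta)^3(1+3\sqrt\eta)+\delta .
\end{equation}
In particular $E_1-E_{1-\varepsilon}\le\alpha\varepsilon^3$ whp, for each fixed $0<\varepsilon<1$.

\subsection{Deformations of the disorder}

From here to the end of Section~\ref{s:exc} we work with the Gaussian game. The vectors $\Omega,\xi_1,\ldots,\xi_N$ are then independent, and $s^*$ is almost surely unique. Put
\[
A=A(s^*),\quad R=|A|,\quad n=A/R,\quad d_i=-2s_i^*\xi_i,\quad D=(d_1,\ldots,d_N).
\]
For any quantities $v_i$ and any set $S$ of agents, write $v_S=\sum_{i\in S}v_i$. If the agents of $S$ switch strategies, $H_1$ increases by
\begin{equation}\label{Delta}
\Delta(S)=|A+d_S|^2-|A|^2=h_S-J(S),
\end{equation}
where
\begin{equation}
h_i=2A\cdot d_i+2,\qquad J(S)=2|S|-|d_S|^2 .
\end{equation}
We call $h_i$ the \emph{stability} of agent $i$ and $J(S)$ the \emph{interaction} of $S$. Let $F(\varepsilon)$ be the fraction of agents with $h_i\le\varepsilon$.

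All $2^N$ values of $s^*$ contribute equally to the law of $z=(A,d_1,\ldots,d_N)$. Since $\Omega=A+\frac12\sum_id_i$, this law has density proportional to $e^{-V}\mathbf 1_{\cK}$, with
\begin{equation}
V=\frac PN\Big|A+\frac12\sum_id_i\Big|^2+\frac P4\sum_i|d_i|^2,\qquad
\cK=\{z:\ |A+d_S|\ge|A|\ \ \forall S\}.
\end{equation}
Whp $z$ lies in the set $\cG\subset\cK$ on which $c\sqrt N\le R\le C\sqrt N$, $|\Omega|\le C\sqrt N$, $\|D\|\le C$ and
\begin{equation}\label{crude}
|J(S)|\le C|S|\sqrt{x\log(e/x)},\qquad x=|S|/N,\quad\text{for all }S\ne\emptyset .
\end{equation}
The first three bounds come from \eqref{std} and \eqref{pos}. For the last, fix a set of size $k$ and a choice of signs on it. Then $|d_S|^2/(2k)$ has the law of $\chi^2_P/P$, which deviates from $1$ by more than $y$ with probability at most $2e^{-P\min(y,y^2)/8}$. A union bound over the at most $(2eN/k)^k$ choices, and over $k$, gives \eqref{crude}. In particular, on $\cG$ we have $h_i=\Delta(\{i\})+o(1)\ge-o(1)$, uniformly in $i$.

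Our tool is an argument of Peierls type, applied to the disorder. Suppose that a map $\Phi$ is one-to-one on $\cE\subset\cG$ and sends it into $\cK$. Call $\log|\det\Phi'|+V-V\circ\Phi$ its \emph{gain}. If the gain is at least $W$ on $\cE$, a change of variables gives\footnote{Our maps are triangular, so this needs only Fubini's theorem and a smooth change of variables in each block.}
\begin{equation}\label{cov}
\Prob(\cE)\le e^{-W}\Prob(\Phi(\cE)).
\end{equation}

The basic map is the \emph{shift}
\begin{equation}\label{shift}
A'=A-\theta n,\qquad d_i'=d_i+q_in,\qquad \sum_i|q_i|\le\theta\le R/2 ,
\end{equation}
where $\theta$ does not depend on $z$. We have $A'+d'_S=A+d_S-(\theta-q_S)n$ and $|A'|=R-\theta$. So the triangle inequality gives, for every $S$,
\begin{equation}\label{tri}
|A'+d_S'|-|A'|\ \ge\ |A+d_S|-|A|+q_S .
\end{equation}
The map $A\mapsto A'$ is one-to-one, with Jacobian $(1-\theta/R)^{P-1}$, and $\Omega$ moves by at most $3\theta/2$. The bounds on $R$ and $|\Omega|$ then give
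\begin{equation}\label{cost}
(P-1)\log(1-\theta/R)+V(z)-V(z')\ge-C\theta\sqrt N-\frac P4\sum_i\big(2q_i\,n\cdot d_i+q_i^2\big).
\end{equation}

Given $r>0$, call a non-empty set $S$ \emph{cheap} if $\Delta(S)\le r|S|$. Our first use of the shift constrains the distribution of the stabilities in terms of the cheap sets.
\begin{quote}
\textbf{(A)} \emph{There is $C_1=C_1(\alpha)$ with the following property. Fix $r,m>0$ and a bounded $C^1$ function $\psi$ with bounded derivative. Then whp the following three conditions do not all hold:}
\begin{gather*}
\sum_{i\in S}\psi(h_i)\ge0\quad\text{\emph{for every cheap }}S,\\
\frac1N\sum_i(1+|h_i|)|\psi(h_i)|\le m,\qquad \frac1N\sum_i\psi'(h_i)\ge C_1m .
\end{gather*}
\end{quote}
To prove this, let $\cE$ be the part of $\cG$ where they do hold. Apply \eqref{shift} with $q_i=b\psi(h_i)/(2R)$ and $\theta=Cbm\sqrt N$, where $b>0$ is small and independent of $N$. For a cheap set, $q_S\ge0$. For any other set, $|A+d_S|-R\ge cr|S|/\sqrt N\ge|q_S|$ if $b$ is small. By \eqref{tri}, the image of $\cE$ lies in $\cK$.

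At fixed $A$, the map changes only the coordinate $h_i$ of $d_i$, by the increasing function $h\mapsto h+b\psi(h)$. It is therefore one-to-one, and the $d_i$ contribute $\prod_i(1+b\psi'(h_i))$ to its Jacobian. Using \eqref{cost} and $n\cdot d_i=(h_i-2)/(2R)$, the gain is at least $N[b(C_1-C)m-O(b^2)]$. For $C_1>C$ and small $b$, Eq.~\eqref{cov} shows that $\Prob(\cE)$ is exponentially small. This proves (A).

The second use of the shift controls the interaction among agents of low stability. The bound \eqref{crude} pays for the choice of $S$ among all agents. We need to pay only for its choice among those of low stability, whose number is measured by
\[
L(t)=\frac1N\sum_i e^{-\min(h_i,2)/t}.
\]
\begin{quote}
\textbf{(B)} \emph{There are $t_0,C_2>0$, depending only on $\alpha$, with the following property. Fix $0<t\le t_0$, $x>0$ and $M\ge1$ with $t^2\ge C_2x\log(eM)$. Then whp, if $L(t)\le Mx$, every set $T$ with $xN\le|T|\le2xN$ and $h_T\le4t|T|$ has $|J(T)|<t|T|$.}
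\end{quote}
The proof is given in Appendix~\ref{a:int}.

\subsection{The number of nearly indifferent agents}

Agents of low stability can lower $H_{1-\varepsilon}$ by mixing. Take a set $T$ and $0\le p\le1/2$. Put $\phi_i=(1-2p)s_i^*$ on $T$ and $\phi_i=s_i^*$ elsewhere. Then $A(\phi)=A+pd_T$, and \eqref{ham} gives
\[
H_{1-\varepsilon}(\phi)-NE_1=ph_T-p^2J(T)-2\varepsilon p(1-p)|T|+o(N).
\]
Therefore
\begin{equation}\label{soft}
N(E_1-E_{1-\varepsilon})\ge p\big(\varepsilon|T|-h_T-p|J(T)|\big)-o(N).
\end{equation}

We use this to show that, for a large constant $K$ and each fixed power of two $\varepsilon$, whp $F(\varepsilon)\le K\varepsilon^2$. This is trivial when $K\varepsilon^2\ge1$. Otherwise, assume by induction that it holds at $2\varepsilon,4\varepsilon,\ldots$, so that $F(v)\le4Kv^2$ for $v\ge2\varepsilon$. Set
\[
t=K^{1/3}\varepsilon,\qquad x=K^{1/2}\varepsilon^2 .
\]
For large $K$ we have $2\varepsilon\le t\le t_0$. Since $h_i\ge-o(1)$,
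\begin{equation}\label{lap}
L(t)\le e^{-2/t}+\int_{-1}^\infty e^{-v}F(tv)\,dv\le CKt^2=CK^{7/6}x .
\end{equation}
As $t^2/x=K^{1/6}$, statement (B) applies with $M=CK^{7/6}$ when $K$ is large.

Suppose that $F(\varepsilon)>K\varepsilon^2$, and let $T$ consist of $\lceil xN\rceil$ agents with $h_i\le\varepsilon$. By (B), $|J(T)|<t|T|$. Then \eqref{soft}, with $4\varepsilon$ in place of $\varepsilon$ and $p=\varepsilon/t$, gives $E_1-E_{1-4\varepsilon}\ge2K^{1/6}\varepsilon^3-o(1)$. For large $K$ this contradicts the bound $64\alpha\varepsilon^3$ from \eqref{Eup}. None of the conditions on $K$ depends on $\varepsilon$, so the induction is complete. Together with \eqref{lap}, it shows that for each fixed $t>0$, whp
\begin{equation}\label{Fup}
F(v)\le Cv^2\ \text{ for all }v\ge t,\qquad L(t)\le Ct^2 .
\end{equation}

We can now remove the logarithm from \eqref{crude}. There is a constant $B\ge1$ such that for each fixed $r>0$, whp all $S$ satisfy
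\begin{equation}\label{sharp}
|J(S)|\le\max\{h_S/2,\ \rho(S)|S|\},\qquad \rho(S)=\max\big\{r,\,B\sqrt{|S|/N}\big\}.
\end{equation}
Indeed, let $S$ violate this. By \eqref{crude}, $|S|/N$ exceeds a positive number that depends only on $r$ and $\alpha$. Also $|J(S)|\le t_0|S|$: otherwise \eqref{crude} would force $|S|/N\ge c$, and would then imply \eqref{sharp} for large $B$. Choose powers of two with $t\le|J(S)|/|S|<2t$ and $x\le|S|/N<2x$. Then $h_S<4t|S|$ and $t^2/x>B^2/4$. For large $B$ this contradicts (B) with $M=\max(1,Ct^2/x)$. Only finitely many pairs $(t,x)$ arise, so \eqref{sharp} follows.

Combining \eqref{Delta} and \eqref{sharp}, every cheap set satisfies
\begin{equation}\label{mean}
h_S\le2\rho(S)|S| .
\end{equation}
As $h_i\ge-o(1)$, at least a third of its members have $h_i\le4\rho(S)$. Hence
\begin{equation}\label{feed}
F(4\rho(S))\ge\frac{\rho(S)^2}{3B^2}\qquad\text{if $S$ is cheap and }\rho(S)>r .
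\end{equation}

\subsection{Excitations on all scales}\label{s:exc}

By \eqref{feed}, a cheap set implies the presence of many nearly indifferent agents. We now show that these in turn imply a cheap set on a smaller scale.

On $\cG$ we have $\sum_i(h_i-2)^2\le4\|D\|^2R^2\le CN$. So $F(\Lambda)\ge1/2$ for a constant $\Lambda\ge1$, which we take to be a power of two. Put $c_0=\min\{1/(2\Lambda^2),\,1/(192B^2)\}$.
\begin{quote}
\textbf{(C)} \emph{There is $\kappa=\kappa(\alpha)\in(0,1/16]$ with the following property. Fix $0<\ell\le\Lambda$ and $0<r<\kappa\ell$. Then whp, if $F(\ell)\ge c_0\ell^2$, there is a cheap set with $\kappa\ell<\rho(S)<\ell/8$.}
\end{quote}
For the proof, let $\gamma\ge1$ be a constant to be chosen, and set $\kappa=\min(c_0e^{-\gamma},1/16)$. The constants $C$ below do not depend on $\gamma$ or $\ell$. Write $v_i=h_i/\ell$ and $[f]=(N\ell^2)^{-1}\sum_if(v_i)$. By \eqref{Fup} we have $F(\ell v)/\ell^2\le\min(Cv^2,\ell^{-2})$ for $v\ge\kappa$. Integration by parts then gives
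\begin{equation}\label{ints}
\begin{gathered}
{[(1+|v|)e^{-v/\kappa}]}\le C\kappa^2,\qquad [(1+|v|)e^{-v}]\le C,\\
{[(1+v)^{-3}]}\le C,\qquad [(1+v)^{-1}]\le C/\ell .
\end{gathered}
\end{equation}

Suppose that $F(\ell)\ge c_0\ell^2$ and that the required set does not exist. Let $Z$ be the power of two with $Z/2<[e^{-\gamma v}]\le Z$. Then $\kappa\le c_0e^{-\gamma}\le Z\le4/\ell^2$. There are finitely many such values, so we may treat $Z$ as fixed. Define
\begin{equation}\label{test}
g(v)=-e^{-\gamma v}+16\,e^{-v/\kappa}+\frac{100B^2Z}{(1+v)^2}.
\end{equation}
Take $\psi(h)=g(h/\ell)$ for $h\ge-\ell/2$, and extend it to a bounded $C^1$ function with bounded derivative. We check the three conditions of (A).

Let $S$ be cheap and put $y=\rho(S)/\ell$. By \eqref{mean}, the mean of $v_i$ over $S$ is at most $2y$. The last two terms of $g$ are positive, convex and decreasing, so Jensen's inequality applies to each. There are two cases.
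\begin{itemize}
\item If $y\le\kappa$, the second term has mean at least $16e^{-2}>2$ over $S$, while $e^{-\gamma v_i}\le1+o(1)$.
\item If $y\ge1/8$, then $|S|=N\ell^2y^2/B^2$. The sum of the third term over $S$ is at least
\[
N\ell^2Z\,\frac{100y^2}{(1+2y)^2}\ \ge\ N\ell^2Z\ \ge\ \sum_{i=1}^Ne^{-\gamma v_i}.
\]
\end{itemize}
In both cases $\sum_{i\in S}\psi(h_i)\ge0$.

Next, $e^{-\gamma v}\le e^{-\gamma}e^{1-v}\le(Z/c_0)e^{1-v}$ for $v\ge1$. Hence $[(1+|v|)e^{-\gamma v}]\le CZ$. Using $1+|h|\le\Lambda(1+|v|)$, $\kappa\le Z$ and \eqref{ints}, we obtain
\[
\frac1N\sum_i(1+|h_i|)|\psi(h_i)|\le C\ell^2\big(Z+\kappa^2+Z/\ell\big)\le C\ell Z=:m .
\]
Finally, again by \eqref{ints},
\[
\frac1N\sum_i\psi'(h_i)=\ell\,[g']\ge\ell\Big(\frac{\gamma Z}2-C\kappa-CZ\Big)\ge\Big(\frac\gamma2-C\Big)\ell Z .
\]
This exceeds $C_1m$ if $\gamma$ is a large enough constant. By (A), the situation we assumed has probability tending to zero. This proves (C).

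We now iterate. Fix $0<\varepsilon\le1$ and $r<\kappa\varepsilon$. Whp (C) holds for all powers of two $\ell\in[\varepsilon,\Lambda]$, and its hypothesis is satisfied at $\ell=\Lambda$. Given such an $\ell$ with $F(\ell)\ge c_0\ell^2$, take the cheap set $S$ provided by (C). Let $\ell'$ be the power of two with $4\rho(S)\le\ell'<8\rho(S)$. Then $4\kappa\ell<\ell'\le\ell/2$, and \eqref{feed} gives $F(\ell')\ge c_0\ell'^2$. Repeat until $\ell'<\varepsilon$. At that point $\ell'>4\kappa\varepsilon$. With \eqref{Fup}, we find that whp
\begin{equation}\label{gap}
c\,\varepsilon^2\le F(\varepsilon)\le C\varepsilon^2 .
\end{equation}
The last cheap set of the iteration has $\kappa\varepsilon<\rho(S)<\varepsilon/4$. So whp there is also a set $S$ with
\begin{equation}\label{exc}
\frac{\kappa^2\varepsilon^2}{B^2}\le\frac{|S|}N\le\frac{\varepsilon^2}{16B^2},\qquad\Delta(S)\le rN ,
\end{equation}
where $r$ may be taken as small as we like.

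\subsection{Phase diagram}\label{s:phase}

Fix $0<\ell\le\varepsilon<1$. By \eqref{gap}, in the Gaussian game there is whp a set $T$ of $\lceil c\ell^2N\rceil$ agents with $h_i\le\ell$. Eq.~\eqref{sharp} with $r=\ell$ gives $|J(T)|\le C\ell|T|$. Then \eqref{soft} with $p=1/2$ gives
\[
E_1-E_{1-\varepsilon}\ge\tfrac12c\ell^2(\varepsilon-C\ell)-o(1).
\]
Taking $\ell$ to be a small constant multiple of $\varepsilon$, we get whp
\begin{equation}\label{Elow}
E_1-E_{1-\varepsilon}\ge c\,\varepsilon^3 .
\end{equation}

Next put $M_*=B^2/\kappa^2$ and fix $0<x\le1/M_*$. Let $E^{(2)}(x)$ be the minimum of $(H_1(s)+H_1(s'))/N$ over pairs of pure states at Hamming distance between $xN$ and $M_*xN$. Eq.~\eqref{exc} with $\varepsilon^2=M_*x$ shows that
\begin{equation}\label{pair}
E^{(2)}(x)-2E_1\to0\quad\text{in probability.}
\end{equation}
Appendix~\ref{a:univ} shows that \eqref{Elow}, with a smaller constant, and \eqref{pair} also hold in the binary game.

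Lastly, in both games every $\phi$ satisfies
\begin{equation}\label{Qlow}
E_1\le\frac{H_1(\phi)}N=\frac{H_\eta(\phi)}N+\frac{1-\eta}2\,(1-Q(\phi))+o(1).
\end{equation}
This turns \eqref{Elow} into a lower bound on $1-Q$. Together with \eqref{pos}, \eqref{tau} and \eqref{Eup}, we have proved the following.

\medskip\noindent
\textbf{Theorem.} \emph{For every $\alpha>0$ there are $c_*>0$ and $M_*>1$ with the following property. Fix $0<\eta<1$, $\delta>0$ and $0<x\le1/M_*$. Then in the binary game, and also in the Gaussian game, with high probability:}
\begin{enumerate}
\item \emph{The energy is positive: $E_1\ge E_\eta\ge\eta\,e^{-1}4^{-1/\alpha}$.}
\item \emph{It has a cubic singularity at $\eta=1$:}
\[
c_*(1-\eta)^3\le E_1-E_\eta\le\frac\alpha{12}(1-\sqrt\eta)^3(1+3\sqrt\eta)+\delta .
\]
\item \emph{Every ground state of $H_\eta$ satisfies}
\[
c_*(1-\eta)^2\le1-Q\le\tau\le\alpha(1-\sqrt\eta)^2+\delta .
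\]
\item \emph{There are two pure states, both with $H_1/N\le E_1+\delta$, whose Hamming distance lies between $xN$ and $M_*xN$.}
\end{enumerate}

Point 1 removes the phase $\alpha<\alpha_0$ of Ref.~\cite{dm}, and points 2 and 3 remove the phase $\alpha_0<\alpha<\alpha_1(\eta)$. By \eqref{Qlow}, the bound $1-Q\ge c_*(1-\eta)^2-o(1)$ holds for every state with $H_\eta/N\le E_\eta+c_*(1-\eta)^3/2$. The conclusion is therefore unchanged if the temperature is sent to zero after $N\to\infty$, as in the replica calculation.

The upper bound in point 3 is attained by the replica-symmetric solution on the corrected AT line. In Ref.~\cite{hdm} the susceptibility $\chi$ obeys $\alpha\chi[1-\eta(1+\chi)]=\tau(1+\chi)$, and the line is $\tau=\alpha[1-\eta(1+\chi)]^2$. These give $\eta(1+\chi)^2=1$, and so $\tau=\alpha(1-\sqrt\eta)^2$.

By point 4, the overlaps between nearly optimal pure states take infinitely many values, which accumulate at $1$. An Ansatz with finitely many steps provides only finitely many values. In this geometric sense the expectation of infinite RSB in Ref.~\cite{dm} is confirmed for every $\alpha$. We do not claim to have determined the support of a Parisi measure.

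\section{Conclusion}

We have shown that the ground states of the minority game contain a positive fraction of mixed agents throughout the strip $0<\eta<1$. The two pure phases of the 1RSB diagram are artefacts of that approximation. Their boundary is replaced by the line $\eta=1$, where the mixed fraction vanishes with exponent $2$ and the energy difference with exponent $3$, whatever the value of $\alpha$.

Our constant $c_*$ may be extremely small for small $\alpha$, so there is no conflict with the good numerical accuracy of 1RSB reported in Ref.~\cite{dm}. The exact amplitudes of the two power laws remain open. So does the law \eqref{gap} for binary strategies, since only its consequences for the energy have been transferred here.

\appendix

\section{Calculation of the interaction bound}\label{a:int}

We prove (B). Fix a set $T$ of size $k\in[xN,2xN]$ and a sign $\zeta=\pm1$. Let $\cE_{T,\zeta}$ be the part of $\cG$ on which
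\[
L(t)\le Mx,\qquad h_T\le4tk,\qquad\zeta J(T)\ge tk .
\]
Let $w$ be the component of $d_T$ orthogonal to $A$. Since $x\le t^2/C_2$, for large $C_2$ we have $(n\cdot d_T)^2=(h_T-2k)^2/(4R^2)\le Cxk\le tk/2$. Hence
\begin{equation}\label{w}
\zeta\,(2k-|w|^2)\ge tk/2,\qquad |w|^2\le Ck .
\end{equation}
We first move $|w|$ towards its typical value, and then use a shift to return to $\cK$.

\emph{Dilation.} Replace $d_i$ by $d_i+\zeta bw/k$ for $i\in T$, where $b$ is a small constant multiple of $t$. At fixed $A$ this is a linear map with determinant $(1+\zeta b)^{P-1}$. It changes $\sum_i|d_i|^2$ by $(2\zeta b+b^2)|w|^2/k$. By \eqref{w}, for large $N$,
\[
(P-1)\log(1+\zeta b)-\frac P4(2\zeta b+b^2)\frac{|w|^2}k\ \ge\ \frac{Pbt}4-CPb^2-1\ \ge\ ct^2N .
\]
The vector $\Omega$ moves by $b|w|/2$, which changes $V$ by at most $Ct\sqrt x\,N$.

Put $g_j=2b|w\cdot d_j|$, computed before the dilation. Its Euclidean norm satisfies $|g|\le2b\|D\||w|\le Ct\sqrt k$. The dilation adds $\zeta b(|S\cap T|/k)w$ to $A+d_S$. Since $w\perp A$ and $|A+d_S|\ge R$, the new vector has squared norm at least $R^2-g_S$. Its norm is therefore at least $R-g_S/R$.

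\emph{Shift.} Now apply \eqref{shift} with $q_j=g_j/R$. We have $|q|\le Ct\sqrt x$, so we may take $\theta=Ct\sqrt{xN}$. This is below $R/2$ if $t_0$ is small. By \eqref{tri}, the resulting point $z'=\Phi_{T,\zeta}(z)$ lies in $\cK$. The dilation did not change the $n\cdot d_j$, and $\sum_j(n\cdot d_j)^2\le C$. So the right side of \eqref{cost} is at least $-Ct\sqrt x\,N$.

Order the coordinates as follows: first $A$, then the components of the $d_j$ orthogonal to $A$, then the $n\cdot d_j$. The map $\Phi_{T,\zeta}$ is triangular in this order. It translates the last block by an amount that depends only on the first two. Hence it is one-to-one, and its Jacobian is the product of the two factors already counted. For large $C_2$ its total gain is at least
\begin{equation}\label{gainB}
ct^2N-Ct\sqrt x\,N\ge\tfrac12ct^2N .
\end{equation}

\emph{Multiplicity.} With $\vartheta=\theta/R\le Ct$, the new stabilities are
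\[
h_j'=(1-\vartheta)(h_j+2g_j)+2\vartheta .
\]
Thus $\min(h_j',2)\ge\min(h_j,2)$, and $L(t)\le Mx$ still holds at $z'$. Also $g_T\le\sqrt k\,|g|\le Ctk$, so $h_T'\le Ctk$. At a given point $z'$ with $L(t)\le Mx$, the number of sets of size $k$ with this last property is at most
\[
e^{Ck}\sum_{|T|=k}e^{-h_T'/t}\le e^{Ck}\frac{(NMx)^k}{k!}\le(CM)^k .
\]
So no point lies in more than $2N(CM)^{2xN}$ of the images $\Phi_{T,\zeta}(\cE_{T,\zeta})$. By \eqref{cov} and \eqref{gainB},
\[
\sum_{T,\zeta}\Prob(\cE_{T,\zeta})\le2N(CM)^{2xN}e^{-ct^2N/2}.
\]
This tends to zero when $t^2\ge C_2x\log(eM)$ and $C_2$ is large, which proves (B).

\section{Comparison of binary and Gaussian strategies}\label{a:univ}

We use Lindeberg's replacement method, in the manner of Refs \cite{lind}. Consider quantities of the form
\[
m=\frac1N\min_{(\phi^1,\ldots,\phi^k)\in\mathcal X}\Big\{\sum_{j=1}^k|A(\phi^j)|^2+f(\phi^1,\ldots,\phi^k)\Big\},\qquad k\in\{1,2\}.
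\]
Here $f$ and $\mathcal X\subset[-1,1]^{kN}$ are deterministic, and $\log|\mathcal X|=O(N)$. Let $m_1,m_2$ be two such quantities, and let $G$ be a bounded function with three bounded derivatives. We claim that the values of $\mathbb E\,G(m_1-m_2)$ in the two games differ by $o(1)$.

Replace each minimum by the free energy $m^\beta=-(\beta N)^{-1}\log\sum_{\mathcal X}e^{-\beta\{\cdots\}}$, with Gibbs average $\langle\cdot\rangle$. The error is $O(1/\beta)$. We exchange the $2NP$ actions one at a time. Let $a=a^\mu_{i,s}$ be the current one. It enters only through $Y^2=\sum_jA^\mu(\phi^j)^2$, where
\[
A^\mu(\phi)=\frac1{\sqrt P}\sum_{i,s}\frac{1+s\phi_i}2\,a^\mu_{i,s}.
\]
We have $|\partial_aY^2|\le CY/\sqrt P$, $|\partial_a^2Y^2|\le C/P$ and $\partial_a^3Y^2=0$. Hence $|\partial_a^lm^\beta|\le C_\beta N^{-1}P^{-l/2}(1+\langle Y^l\rangle)$ for $l=1,2,3$. By H\"older's inequality,
\[
|\partial_a^3G(m_1^\beta-m_2^\beta)|\le\frac{C_{\beta,G}}{NP^{3/2}}\big(1+\langle Y^3\rangle_1+\langle Y^3\rangle_2\big).
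\]

Let $\langle\cdot\rangle_-$ be the Gibbs average with signal $\mu$ removed. Since $Y^3$ increases and $e^{-\beta Y^2}$ decreases with $Y\ge0$,
\[
\langle Y^3\rangle=\frac{\langle Y^3e^{-\beta Y^2}\rangle_-}{\langle e^{-\beta Y^2}\rangle_-}\le\langle Y^3\rangle_- .
\]
The measure $\langle\cdot\rangle_-$ is independent of all actions on signal $\mu$. So at fixed $a$ the expectation of the right side is at most $C(1+|a|^3)$. Signs and standard Gaussians have the same first two moments, and Taylor's formula bounds the effect of one exchange by $C_{\beta,G}N^{-1}P^{-3/2}$. The total is $O(P^{-1/2})$. Letting $N\to\infty$ and then $\beta\to\infty$ proves the claim.

The quantities $E_1$, $2E_1$ and $E^{(2)}(x)$ have the required form, so \eqref{pair} transfers directly. For $E_\eta$, replace $|\xi_i|^2$ by $1/2$ in \eqref{ham} and restrict each $\phi_i$ to a grid of mesh $\delta$. By \eqref{std}, this changes $E_\eta$ by at most $C\delta+o(1)$ whp in either game. Taking $\delta$ small compared with $\varepsilon^3$, and $G$ a smoothed step function, transfers \eqref{Elow} with $c/2$ in place of $c$.

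\end{document}
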